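\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\M}{\mathbb M_1}
\newcommand{\Ent}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\dl}{\mathsf d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\I}[1]{$(\mathrm I_{#1})$}

\begin{document}

\title[Hydrodynamic limit from arbitrary configurations]{The hydrodynamic limit for local mean-field dynamics from arbitrary initial configurations}
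\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real spins in a potential $\psi$ with a linear local mean-field interaction. We show that the hydrodynamic limit holds for every weakly convergent sequence of initial configurations, without moment or entropy assumptions, if and only if $\psi$ is confining and $\theta/\psi'(\theta)$ is integrable at infinity. For polynomial $\psi$ we find the optimal rate of convergence uniformly over all configurations. Its exponent depends on the degree of $\psi$. We also describe how the limit fails for weaker potentials, and prove propagation of chaos and a large deviation principle from arbitrary initial data.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Let $N\ge2$ and $n=N^d$. To each $i\in\{1,\dots,N\}^d$ attach the point $x_i=i/N$ of the unit torus $\T^d$ and a real spin $\theta_i$. The spins evolve by
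\begin{equation}\label{eq:sde}
\dd\theta_i(t)=-\psi'(\theta_i(t))\,\dd t+\frac1n\sum_jJ(x_j-x_i)\theta_j(t)\,\dd t+\dd B_i(t),\qquad\theta_i(0)=a_i,
\end{equation}
with independent Brownian motions $B_i$. Our standing assumptions are that $\psi\in C^2(\R)$ with $\psi''\ge-\kappa$ for some $\kappa\ge0$, and that $J:\T^d\to\R$ is Lipschitz. The $a_i$ depend on $N$ and are deterministic unless we say otherwise. The main example is the \emph{polynomial case}
\begin{equation}\label{eq:poly}
\psi(\theta)=\theta^{2k}+\text{a polynomial of lower degree},\qquad k\ge2 .
\end{equation}

The empirical process $\mu^N_t=n^{-1}\sum_i\delta_{(x_i,\theta_i(t))}$ takes values in the space $\M(\X)$ of probability measures on $\X=\T^d\times\R$. The candidate for its limit is the law $\mu_t$ of $(X,\theta(t))$, where
\begin{equation}\label{eq:mv}
\dd\theta(t)=\bigl(h^X(t)-\psi'(\theta(t))\bigr)\dd t+\dd B(t),\qquad h^x(t)=\int J(y-x)\,\eta\,\mu_t(\dd y,\dd\eta).
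\end{equation}
This is the \emph{local McKean--Vlasov equation}. We give $\X$ the metric $|x-y|+|\theta-\eta|$ and metrize weak convergence by
\[
\dl(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|:\ |f|\le1,\ f\text{ is $1$-Lipschitz}\}.
\]
Fix $T>0$. For a sequence of configurations with $\mu_0^N\to\mu_0$ weakly, we say that \emph{the hydrodynamic limit holds} if \eqref{eq:mv} has a solution started from $\mu_0$ and $\sup_{t\le T}\dl(\mu^N_t,\mu_t)\to0$ in probability.

Limits of this type go back to G\"artner \cite{Gae} and Comets and Eisele \cite{CE}; see also \cite{Szn,LS}. For \eqref{eq:sde} with \eqref{eq:poly} and smooth symmetric $J\ge0$, the limit was proved by Bovier, Ioffe and M\"uller \cite[Theorem 3.3]{BIM}. They assume that $\mu_0$ has a smooth density in $L^2(\ee^{-2\psi})$ and that the initial law has entropy $o(n)$ relative to the corresponding product measure, and they give no rate. M\"uller \cite{Mue} proved large deviations for independent initial spins with an exponential moment of $\psi$. Rates and concentration bounds are now available for graphon systems \cite{BCW,BW,BK}, and sharp entropy bounds for non-exchangeable systems \cite{LYZ}. Coefficients of polynomial growth are treated in \cite{CRS,Mia}, and dependent initial data in \cite{CDFM,Mia}. To our knowledge, all results that allow an interaction linear in the spins impose moment conditions on the initial data. This is to be expected, since $h^x(t)$ is not a weakly continuous function of $\mu_t$ and a single large spin can dominate it.

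We show that in the polynomial case no condition is needed, and we determine exactly the potentials for which this is so. For $q\in\{1,2\}$ consider the condition
\begin{equation}\tag{$\mathrm I_q$}
\text{for some }R\ge1:\qquad\theta\psi'(\theta)>0\ \text{ for }|\theta|\ge R,\quad\text{and}\quad\int_{|\theta|\ge R}\frac{|\theta|^q}{|\psi'(\theta)|}\,\dd\theta<\infty .
\end{equation}
For $\psi=|\theta|^p$ it means $p>q+2$. In particular \I1 holds in the polynomial case. It says that a spin released from an arbitrary height has a bounded time integral $\int\theta\,\dd t\approx\int\theta\,\dd\theta/\psi'(\theta)$. Put $\beta=1/(2k-2)$ in the polynomial case and $\beta=1$ otherwise, and define
\[
r_N=N^{-d/(d+1+2\beta)},\qquad
\epsilon_N=\begin{cases}\sqrt{(\log N)/N},&d=1,\\ N^{-d/(d+1)},&d\ge2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Assume \I1. Then \eqref{eq:mv} has a unique solution for every $\mu_0\in\M(\X)$. Let $0<\tau\le T$ and write $\Delta_N=\dl(\mu^N_0,\mu_0)$. There are positive constants $c,C,N_0$, depending only on $d,\psi,J,\tau,T$, with the following properties.
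\begin{enumerate}[\rm(i)]
\item For every $N$, every configuration $(a_i)\in\R^n$ and every $\mu_0$,
\[
\E\sup_{0\le t\le T}\dl(\mu^N_t,\mu_t)\le C(\Delta_N+r_N),\qquad
\E\sup_{\tau\le t\le T}\dl(\mu^N_t,\mu_t)\le C(\Delta_N+\epsilon_N).
\]
Each supremum exceeds its mean by $u>0$ with probability at most $\ee^{-cnu^2}$.
\item Let $N\ge N_0$. Then $\E\,\dl(\mu^N_T,\mu_T)\ge c\epsilon_N$ for every configuration and every $\mu_0$. In the polynomial case there are a configuration and a measure $\mu_0$, with spatial marginal $\Leb$ and $\Delta_N\le C/N=o(r_N)$, such that $\sup_{t\le T}\dl(\mu^N_t,\mu_t)\ge cr_N$ almost surely.
\end{enumerate}
\end{theorem}

Thus for polynomials both rates are optimal. For the quartic potential, $r_N=N^{-d/(d+2)}$. The loss from $\epsilon_N$ to $r_N$ occurs at times of order $r_N^2$, when the spins can still be spread over a long interval. The constants do not depend on the configuration, so the theorem extends by conditioning to all random initial data independent of the $B_i$. The hydrodynamic limit then holds as soon as $\Delta_N\to0$ in probability, which is evidently necessary. This contains \cite[Theorem 3.3]{BIM}.

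\begin{theorem}\label{thm:iff}
Let $J\not\equiv0$. The hydrodynamic limit holds for every weakly convergent sequence of initial configurations if and only if \I1 holds. If \I1 fails, the limit fails for a sequence in which all initial spins but one are zero.
\end{theorem}

For $\psi=|\theta|^p$ the threshold is therefore $p=3$, although a single spin comes down from infinity as soon as $p>2$.

The proofs do not use the relative entropy method of \cite{BIM}. We follow the pathwise approach of Tanaka \cite{Tan}, developed in \cite{CDFM,CD}, and we work with the time integral of the field $h$. The main step is to split this integral into an explicit noise-free term, which carries all the effect of the large spins, and a remainder that is weakly continuous. This is done in Section~\ref{sec:mv}. Section~\ref{sec:hdl} proves Theorem~\ref{thm:main} and, for $J\ge0$, decides when the limit is uniform in $t\ge0$. Section~\ref{sec:slow} proves Theorem~\ref{thm:iff} and treats potentials that violate \I1. Section~\ref{sec:chaos} shows that entropic propagation of chaos from arbitrary data is governed by \I2. Section~\ref{sec:ld} proves a large deviation principle, including the lower bound that is left incomplete in \cite[Section 5]{BIM}.

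\section{Local McKean--Vlasov equation}\label{sec:mv}

We write $\|w\|_t=\sup_{s\le t}|w(s)|$ and $\|w\|=\|w\|_T$. Unless otherwise stated, constants $c,C$ depend only on $d,\psi,J,T$, and on $\tau$ where it occurs.

\subsection{A single spin}
For $w\in C[0,T]$ let $S[w]$ be the solution of $\theta(t)=w(t)-\int_0^t\psi'(\theta(s))\,\dd s$. The first estimate resembles the Lipschitz property of the Skorokhod reflection map.

\begin{lemma}\label{lem:S}
$S[w]$ exists and is unique. With $L=2\ee^{\kappa T}$,
\begin{equation}\label{eq:lip}
\|S[w]-S[v]\|_t\le L\|w-v\|_t,\qquad t\le T.
\end{equation}
If $w-v$ is nonnegative and nondecreasing, then $S[w]\ge S[v]$.
\end{lemma}

\begin{proof}
Local solutions exist because $\psi'$ is locally Lipschitz. Put $u=w-v$ and $z=S[w]-S[v]$. Then $z=u-\int_0^\cdot\gamma z$ for a continuous function $\gamma\ge-\kappa$. With $e(s)=\exp(-\int_s^t\gamma)$,
\[
z(t)=u(t)-\int_0^t\gamma(s)e(s)u(s)\,\dd s .
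\]
Since $e'=\gamma e$, we have $\int_0^t|\gamma|e\le\int_0^t(\gamma+2\kappa)e\le1+2(\ee^{\kappa t}-1)$, which gives \eqref{eq:lip}. The choice $v(t)=t\psi'(0)$, for which $S[v]=0$, rules out explosion. If $u$ is monotone, then $z(t)=e(0)u(0)+\int_0^te\,\dd u$, and the last claim follows.
\end{proof}

Let $\phi_t(a)=S[a](t)$ be the flow of $\dot\theta=-\psi'(\theta)$, and set
\[
\Gamma(a)=\int_0^T|\phi_t(a)|\,\dd t,\qquad\ell(t)=1+\sup_a|\phi_t(a)| .
\]
We shall constantly use the following case of \eqref{eq:lip}, whose right side does not involve $a$:
\begin{equation}\label{eq:key}
|S[a+w](t)-\phi_t(a)|\le L\|w\|_t .
\end{equation}

\begin{lemma}\label{lem:flow}
Condition \I q holds if and only if $\sup_a\int_0^T|\phi_t(a)|^q\,\dd t<\infty$, and then $\int_0^T\ell^q<\infty$. Under \I1 we have $\ell(t)\le Ct^{-\beta}$ on $(0,T]$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider large positive $a$. If $\psi'(a)\le0$, then $\phi_t(a)\ge a$ for all $t$. So either condition implies that $\psi'>0$ on some $[R,\infty)$. For $a>R$ the function $R\vee\phi_t(a)$ is then nonincreasing in $t$, and
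\[
\int_0^T\phi_t(a)^q\,\mathbf 1_{\{\phi_t(a)>R\}}\,\dd t=\int_{R\vee\phi_T(a)}^a\frac{\theta^q}{\psi'(\theta)}\,\dd\theta .
\]
If the left side is bounded in $a$, so is $R\vee\phi_T(a)$, and the integral in \I q converges. The converse is clear. As $\phi_t(a)$ increases with $a$, monotone convergence gives $\int\ell^q<\infty$. Monotonicity in $t$ gives $t|\phi_t(a)|\le\Gamma(a)+RT$, which is the bound with $\beta=1$. In the polynomial case compare with $\dot\theta=-\theta^{2k-1}$.
\end{proof}

\subsection{The map $\Phi$}
Let $\W$ be Wiener measure on $C_0=\{w\in C[0,T]:w(0)=0\}$. Let $\mathcal X$ be the set of probability measures $\Pi(\dd y,\dd a,\dd w)$ on $\X\times C_0$ with $\Pi(\|w\|)<\infty$. Convergence in $\mathcal X$ means weak convergence together with convergence of $\Pi(\|w\|)$. We write $\Pi_0$ for the marginal on $\X$, and call $\Pi\in\mathcal X$ an \emph{input} if $\Pi_0(\Gamma)<\infty$.

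Let $\mathfrak A$ be the space of continuous functions $H^x(t)$ on $\T^d\times[0,T]$ that vanish at $t=0$, and put $\|H\|_t=\sup_x\|H^x\|_t$. For an input $\Pi$, the formula
\[
\Phi_\Pi[H]^x(t)=\int J(y-x)\int_0^tS[a+w+H^y](s)\,\dd s\ \Pi(\dd y,\dd a,\dd w)
\]
defines a map $\Phi_\Pi:\mathfrak A\to\mathfrak A$, by \eqref{eq:key}. By \eqref{eq:lip},
\[
\|\Phi_\Pi[H]-\Phi_\Pi[H']\|_t\le L\|J\|_\infty\int_0^t\|H-H'\|_s\,\dd s .
\]
Picard iteration gives a unique fixed point $H_\Pi$. The triangle inequality and Gronwall's lemma give, for all $H\in\mathfrak A$,
\begin{equation}\label{eq:fix}
c\,\|\Phi_\Pi[H]-H\|\le\|H_\Pi-H\|\le C\,\|\Phi_\Pi[H]-H\| .
\end{equation}
Taking $H=0$ we obtain
\begin{equation}\label{eq:apriori}
\|H_\Pi\|\le C\,\Pi\bigl(\Gamma(a)+\|w\|\bigr).
\end{equation}
Let $\mu^\Pi_t$ be the image of $\Pi$ under $(y,a,w)\mapsto(y,S[a+w+H_\Pi^y](t))$. The particle system is the special case
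\[
\mu^N=\mu^{\Pi^N},\qquad\Pi^N=\frac1n\sum_i\delta_{(x_i,a_i,B_i)} .
\]
Its field is $h^{N,x}(t)=n^{-1}\sum_jJ(x_j-x)\theta_j(t)$, and $H^N:=H_{\Pi^N}=\int_0^\cdot h^N$.

The noise-free part of $\Phi_\Pi$ is
\begin{equation}\label{eq:K}
K[\Pi_0]^x(t)=\int J(y-x)\int_0^t\phi_s(a)\,\dd s\ \Pi_0(\dd y,\dd a).
\end{equation}
It is the only obstruction to continuity.

\begin{lemma}\label{lem:cont}
Let $\Pi^m,\Pi$ be inputs with $\Pi^m\to\Pi$ in $\mathcal X$. Then $\|H_{\Pi^m}-H_\Pi\|\to0$ if and only if $\|K[\Pi^m_0]-K[\Pi_0]\|\to0$. In that case $\sup_t\dl(\mu^{\Pi^m}_t,\mu^\Pi_t)\to0$. The condition holds if $\Gamma$ is uniformly integrable under the $\Pi^m_0$, and in particular under \I1.
\end{lemma}

\begin{proof}
Let $H=H_\Pi$. The function $\Phi_{\Pi^m}[H]-K[\Pi^m_0]$, evaluated at $(x,t)$, is the $\Pi^m$-integral of
\[
J(y-x)\int_0^t\bigl(S[a+w+H^y](s)-\phi_s(a)\bigr)\dd s .
\]
This is continuous in $(y,a,w)$. By \eqref{eq:key}, its size and its Lipschitz constant in $(x,t)$ are at most $C(\|H\|+\|w\|)$. Hence the integrals converge uniformly in $(x,t)$, that is,
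\[
\Phi_{\Pi^m}[H]-H=K[\Pi^m_0]-K[\Pi_0]+o(1)\quad\text{in }\mathfrak A .
\]
Now apply \eqref{eq:fix}. If $H_{\Pi^m}\to H$, then by \eqref{eq:lip} the laws of $(y,S[a+w+H_{\Pi^m}^y])$ converge weakly on $\T^d\times C[0,T]$. The bounded Lipschitz distance on that space dominates $\sup_t\dl$. For the last claim, cut off large $|a|$ in \eqref{eq:K} and argue as above.
\end{proof}

\subsection{Existence, uniqueness and stability}

\begin{definition}
A \emph{solution} of \eqref{eq:mv} is a flow $\mu_t=\mathrm{Law}(X,\theta(t))$ such that $(X,\theta(0))$ is independent of $B$, $\int_0^T\mu_t(|\theta|)\,\dd t<\infty$, and \eqref{eq:mv} holds. We write $H=\int_0^\cdot h$.
\end{definition}

\begin{proposition}\label{prop:mv}
A solution started from $\mu_0$ exists if and only if $\mu_0(\Gamma)<\infty$. It is then unique and equals $\mu^{\mu_0\otimes\W}$. Under \I1, any two solutions $\mu,\tilde\mu$ with fields $h,\tilde h$ satisfy, for $0<t\le T$,
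\begin{gather}
\|H\|\le C,\qquad|h^x(t)|\le C\ell(t),\label{eq:hbound}\\
\dl(\mu_t,\tilde\mu_t)\le C\,\dl(\mu_0,\tilde\mu_0),\qquad|h^x(t)-\tilde h^x(t)|\le C\ell(t)\,\dl(\mu_0,\tilde\mu_0).\label{eq:stab}
\end{gather}
\end{proposition}

\begin{proof}
For a solution, $H\in\mathfrak A$ and $\theta=S[\theta(0)+B+H^X]$. So $\mu_0(\Gamma)<\infty$ by \eqref{eq:key}, and $H$ is the fixed point of $\Phi_{\mu_0\otimes\W}$. Conversely, this fixed point yields a solution.

Assume \I1. By Lemma~\ref{lem:flow}, \eqref{eq:apriori} and \eqref{eq:key}, we have $\|H\|\le C$ and $\mu_t(|\theta|)\le C\ell(t)$. This gives \eqref{eq:hbound} and $\|H^x-H^y\|\le C|x-y|$. The function $m_t(y,a)=\E S[a+B+H^y](t)$ is therefore $C$-Lipschitz and bounded by $C\ell(t)$. Since $h^x(t)=\int J(y-x)m_t(y,a)\,\dd\mu_0$,
\[
|h^x(t)-\tilde h^x(t)|\le C\ell(t)\,\dl(\mu_0,\tilde\mu_0)+C\|H-\tilde H\|_t .
\]
As $\ell$ is integrable, Gronwall's lemma gives $\|H-\tilde H\|\le C\dl(\mu_0,\tilde\mu_0)$, and hence the second bound in \eqref{eq:stab}. The first follows because $(y,a)\mapsto\E f(y,S[a+B+H^y](t))$ is bounded by $1$ and $C$-Lipschitz for every test function $f$ in the definition of $\dl$.
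\end{proof}

\section{Hydrodynamic limit}\label{sec:hdl}

Let $\nu=\nu^N$ be the solution of \eqref{eq:mv} started from $\mu^N_0$ itself. Denote its field by $\hat h$ and put $\hat H=\int_0^\cdot\hat h$. The processes
\[
\hat\theta_i=S[a_i+B_i+\hat H^{x_i}]
\]
are independent, and their empirical process $\hat\mu_t$ has mean $\nu_t$. Theorem~\ref{thm:main} follows from three propositions.

\begin{proposition}\label{prop:dec}
Under the standing assumptions alone, and for every configuration,
\[
\sup_{x,t}\E|h^{N,x}(t)-\hat h^x(t)|^2\le C/n,\qquad\max_i\E\|\theta_i-\hat\theta_i\|^2\le C/n .
\]
\end{proposition}

\begin{proposition}\label{prop:up}
Under \I1, for every configuration,
\[
\E\sup_{0\le t\le T}\dl(\hat\mu_t,\nu_t)\le Cr_N,\qquad\E\sup_{\tau\le t\le T}\dl(\hat\mu_t,\nu_t)\le C\epsilon_N .
\]
\end{proposition}

\begin{proposition}\label{prop:low}
Assume \I1 and let $N$ be large.
\begin{enumerate}[\rm(a)]
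\item For every configuration, $\E\,\dl(\hat\mu_T,\nu_T)\ge c\epsilon_N$.
\item In the polynomial case there are a configuration and a time $t\le T$ such that $\dl(\lambda,\nu_t)\ge cr_N$ for every $\lambda\in\M(\X)$ supported on $n$ points.
\end{enumerate}
\end{proposition}

We also use Gaussian concentration on Wiener space \cite{Led}, in the following form. If $|F(B)-F(B')|\le An^{-1}\sum_i\|B_i-B_i'\|$, then $F$ is $A\sqrt{T/n}$-Lipschitz for the Cameron--Martin norm, and
\begin{equation}\label{eq:conc}
\E\,\ee^{u(F-\E F)}\le\ee^{A^2Tu^2/2n},\qquad u\in\R .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness are in Proposition~\ref{prop:mv}. We have
\[
\dl(\mu^N_t,\mu_t)\le\frac1n\sum_i\|\theta_i-\hat\theta_i\|+\dl(\hat\mu_t,\nu_t)+\dl(\nu_t,\mu_t).
\]
Propositions~\ref{prop:dec} and \ref{prop:up} and \eqref{eq:stab} give the bounds on the means. If $\theta,\theta'$ solve \eqref{eq:sde} with the same initial data and driving paths $B,B'$, then \eqref{eq:lip} and Gronwall's lemma give $\sum_i\|\theta_i-\theta_i'\|\le C\sum_i\|B_i-B_i'\|$. So \eqref{eq:conc} applies to both suprema, and (i) is proved.

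By Jensen's inequality $\dl(\nu_T,\mu_T)\le\E\,\dl(\hat\mu_T,\mu_T)$. Hence
\[
\E\,\dl(\mu^N_T,\mu_T)\ge\tfrac12\E\,\dl(\hat\mu_T,\nu_T)-Cn^{-1/2}.
\]
Since $n^{-1/2}=o(\epsilon_N)$, Proposition~\ref{prop:low}(a) gives the first claim of (ii). For the second, take the configuration of Proposition~\ref{prop:low}(b). Let $\mu_0$ be obtained from $\mu_0^N$ by spreading each $x_i$ uniformly over its lattice cell. Then $\Delta_N\le C/N$, and $\dl(\nu_t,\mu_t)=o(r_N)$ by \eqref{eq:stab}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dec}}
This is the synchronous coupling of \cite{Szn}. Put $m_j(t)=S[a_j+\hat H^{x_j}](t)$, which is deterministic. By \eqref{eq:lip},
\begin{equation}\label{eq:centre}
|\hat\theta_j(t)-m_j(t)|\le L\|B_j\|_t ,
\end{equation}
so the variance of $\hat\theta_j(t)$ is at most $C$, whatever $a_j$ is. Let $e(t)$ be the supremum over $x$ of the $L^2$ norm of
\[
h^{N,x}(t)-\hat h^x(t)=\frac1n\sum_jJ(x_j-x)\bigl[(\theta_j-\hat\theta_j)(t)+(\hat\theta_j-\E\hat\theta_j)(t)\bigr].
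\]
For a fixed configuration $e$ is bounded, by \eqref{eq:apriori}. By \eqref{eq:lip}, the $L^2$ norm of $\|\theta_j-\hat\theta_j\|_t$ is at most $L\int_0^te$. Independence then gives $e(t)\le C\int_0^te+Cn^{-1/2}$, and Gronwall's lemma concludes.\qed

\subsection{Proof of Proposition~\ref{prop:up}}
We need a bound for empirical measures that records both the spread of the points and the size of their fluctuations. The proof is a weighted version of the Fourier smoothing argument of Bobkov and Ledoux \cite{BL}.

\begin{lemma}\label{lem:fourier}
Let $A\ge1$ and $0<s\le s_0$. Let $\xi_i$ be independent, with $\E(\xi_i-m_i)^2\le s^2$ for some numbers $|m_i|\le A$. Put $\lambda=n^{-1}\sum_i\delta_{(x_i,\xi_i)}$ and $\delta=(A/n)^{1/(d+1)}$. Then
\[
\E\,\dl(\lambda,\E\lambda)\le\min\{2s,\,C\delta\sqrt Q\},
\]
where $Q=1$ for $d\ge2$, $Q=\log(2+s/\delta)$ for $d=1$, and $C$ depends only on $d$ and $s_0$.
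\end{lemma}

\begin{proof}
The bound $2s$ follows by comparing both measures with $n^{-1}\sum_i\delta_{(x_i,m_i)}$. For the other bound we may assume $\delta\le1$. Let $v(\theta)=1+|\theta|/A$ and $\sigma=v\cdot(\lambda-\E\lambda)$, so that $\E|\sigma|(\X)\le C$. For a test function $f$, the function $g=f/v$ satisfies $|g|+|\nabla g|\le C/v$. Hence $g$ is $C$-Lipschitz and $\|g\|^2_{H^1(\X)}\le CA$. Convolution with a Gaussian of variance $\delta^2$ changes $g$ by at most $C\delta$. By Plancherel's formula and Cauchy--Schwarz,
\[
\dl(\lambda,\E\lambda)\le C\delta\,|\sigma|(\X)+C\Bigl(A\int\frac{|\hat\sigma(\omega)|^2}{1+|\omega|^2}\,\ee^{-\delta^2|\omega|^2}\dd\omega\Bigr)^{1/2},
\]
where $\dd\omega$ is Haar measure on $2\pi\mathbb Z^d\times\R$. For real $u$,
\[
|v(\xi_i)\ee^{\mathrm iu\xi_i}-v(m_i)\ee^{\mathrm ium_i}|\le|\xi_i-m_i|+2\min\{2,|u|\,|\xi_i-m_i|\}.
\]
By independence, $\E|\hat\sigma(\omega)|^2\le Cn^{-1}\min\{1,s^2(1+|\omega|^2)\}$. Summing over dyadic shells, the mean of the integral is at most
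\[
\frac Cn\sum_{j\ge0}2^{j(d+1)}\min\{4^{-j},s^2\}\,\ee^{-\delta^24^{j-1}}\le\frac Cn\,\delta^{1-d}Q .
\]
Finally $A\delta^{1-d}/n=\delta^2$.
\end{proof}

By \eqref{eq:centre}, \eqref{eq:key}, \eqref{eq:hbound} and Lemma~\ref{lem:flow}, the lemma applies to $\xi_i=\hat\theta_i(t)$ with $s=C\sqrt t$ and $A=Ct^{-\beta}$. Write $D(t)=\E\,\dl(\hat\mu_t,\nu_t)$. For $t\ge\tau$ we get $D(t)\le C\epsilon_N$. For general $t$ put $u=\sqrt t/r_N$. If $u\le1$, then $D(t)\le2s\le Cr_N$. If $u>1$, then $\delta=Cr_Nu^{-2\beta/(d+1)}$ and $s/\delta\le Cu^2$, so again $D(t)\le Cr_N$.

It remains to move the supremum over $t$ inside the expectation. By \eqref{eq:centre}, the times $t\le T\wedge n^{-1}$ contribute at most $Cn^{-1/2}$. Let $t_0$ be $T\wedge n^{-1}$ or $\tau$. Fix a smooth even function $g$ with
\begin{equation}\label{eq:g}
g(0)=0,\qquad0\le g'\le1\text{ on }[0,\infty),\qquad g'=1\text{ on }[1,\infty).
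\end{equation}
Then $g'\psi'\ge|\psi'|-C$. It\^o's formula for $g(\hat\theta_i)$ and \eqref{eq:hbound} give
\[
\int_{t_0}^T\E|\psi'(\hat\theta_i(t))|\,\dd t\le\E|\hat\theta_i(t_0)|+C\le Cn .
\]
We can therefore cut $[t_0,T]$ into at most $Cn^2$ deterministic intervals $[t_j,t_{j+1}]$ such that
\[
\int_{t_j}^{t_{j+1}}\Bigl(1+\frac1n\sum_i\bigl(\E|\psi'(\hat\theta_i(t))|+|\hat h^{x_i}(t)|\bigr)\Bigr)\dd t\le\frac1n .
\]
On each interval, the average over $i$ of the expected oscillation of $\hat\theta_i$ is at most $Cn^{-1/2}$. So $F_j=\sup_{t_j\le t\le t_{j+1}}\dl(\hat\mu_t,\nu_t)$ satisfies $\E F_j\le D(t_j)+Cn^{-1/2}$. By \eqref{eq:lip}, the bound \eqref{eq:conc} applies to every $F_j$, whence
\[
\E\max_jF_j\le\max_j\E F_j+C\sqrt{(\log n)/n}.
\]
The last term is at most $C\epsilon_N\le Cr_N$.\qed

\subsection{Proof of Proposition~\ref{prop:low}}
We use a volume bound. Suppose $\sigma\in\M(\X)$ gives mass at most $1/(2n)$ to each ball of radius $r\le1$, and $\lambda$ is supported on $n$ points. Testing with $r\wedge\mathrm{dist}(\cdot,\mathrm{supp}\,\lambda)$ gives
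\begin{equation}\label{eq:vol}
\dl(\lambda,\sigma)\ge r/2 .
\end{equation}

\emph{Part} (a). We first show that
\begin{equation}\label{eq:doeblin}
\mathrm{Law}(\hat\theta_i(T))\ge c\,\Leb|_{[0,1]} .
\end{equation}
Write $B_i(t)=b(t)+Zt/T$, where $Z=B_i(T)$ is independent of the bridge $b$. Fix $b$ with $\|b\|\le1$. Then $\hat\theta_i(T)=F(Z)$ for an $L$-Lipschitz function $F$. Moreover $|F(z)-y_z(T)|\le C$, where $\dot y_z=z/T-\psi'(y_z)$ and $y_z(0)=a_i$. For $z\ge0$, comparison gives $y_z(T/2)\ge-\ell(T/2)$. On each compact set the velocity $z/T-\psi'$ tends to $\infty$ with $z$. Hence $y_z(T)\to\infty$ as $z\to\infty$, uniformly in $a_i$, and likewise at $-\infty$. So $F([-C,C])\supset[0,1]$. Each Borel set $E\subset[0,1]$ thus has a preimage in $[-C,C]$ of measure at least $|E|/L$, and \eqref{eq:doeblin} follows.

By \eqref{eq:doeblin} we may realize $\hat\theta_i(T)$ as a uniform variable $U_i$ on $[0,1]$ with probability $c$, and as some other variable otherwise, all choices being independent. Put $\lambda=n^{-1}\sum_i\delta_{(x_i,U_i)}$. Then $\E[\hat\mu_T-\nu_T\mid U]=c(\lambda-\E\lambda)$. With $\sigma$ the uniform law on $\T^d\times[0,1]$, Jensen's inequality gives
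\[
\E\,\dl(\hat\mu_T,\nu_T)\ge c\,\E\,\dl(\lambda,\sigma)-C/N .
\]
For $d\ge2$ we conclude by \eqref{eq:vol} with $r=cn^{-1/(d+1)}$.

Let $d=1$. On $\T\times[0,1]$ the distance $\dl$ is the Kantorovich distance. Replace $x_1,\dots,x_N$ by the order statistics of an independent uniform sample. This moves $\lambda$ by $O(N^{-1/2})$ in mean and turns it into the empirical measure of $N$ independent points of law $\sigma$. The $2$-Lipschitz map $x\mapsto2\,\mathrm{dist}(x,0)$ sends these to uniform points of the unit square. By the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, their empirical measure has mean Kantorovich distance at least $c\sqrt{(\log N)/N}$ from the uniform law. This proves (a).

\emph{Part} (b). Let $\varepsilon\in(0,1)$ be a small constant, to be fixed at the end, and put
\[
M=\lfloor\varepsilon Nr_N\rfloor,\qquad\delta=M/N,\qquad t=\delta^2,\qquad A=M^d\delta=n\delta^{d+1}.
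\]
As $N\to\infty$ we have $M,A\to\infty$, $\delta\sim\varepsilon r_N$, and
\begin{equation}\label{eq:scale}
tA^{2k-2}\le\varepsilon^2,\qquad tA\le\varepsilon\delta .
\end{equation}
Choose a bijection $\iota:\{0,\dots,M-1\}^d\to\{0,\dots,M^d-1\}$ and set $a_i=\delta\,\iota(i\bmod M)\in[0,A]$. Let $\sigma$ be the average over $i$ of the laws of $(x_i,\phi_t(a_i)+B_i(t))$.

On $[0,A]$ we have $|\phi_s|\le A$, so $\partial_a\phi_t\ge\exp(-CtA^{2k-2})\ge1/2$ for small $\varepsilon$. Distinct values of $a_i$ thus give centres $\phi_t(a_i)$ that are at least $\delta/2$ apart. A sum of Gaussian densities of variance $\delta^2$ with such centres is bounded by $C/\delta$. Among the sites in a ball of radius $r\le\delta/4$, each value of $a_i$ occurs at most $2^d$ times. So every ball of this radius has $\sigma$-mass at most $Cr/(n\delta)$. By \eqref{eq:vol}, $\dl(\lambda,\sigma)\ge c_0\delta$ for every $n$-point measure $\lambda$, where $c_0$ depends only on $d$.

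Next we compare $\sigma$ with $\nu_t$. By \eqref{eq:key} and \eqref{eq:hbound}, $|\hat h|\le CA$, so $\|\hat H\|_t\le C\varepsilon\delta$. The process $z=\hat\theta_i-\phi_\cdot(a_i)$ therefore satisfies $\|z\|_t\le C(\|B_i\|_t+\delta)$. From its equation and \eqref{eq:scale},
\[
\E|z(t)-B_i(t)|\le\|\hat H\|_t+Ct\,\E\bigl[(A+\|z\|_t)^{2k-2}\|z\|_t\bigr]\le C\varepsilon\delta .
\]
Hence $\dl(\sigma,\nu_t)\le C\varepsilon\delta$, with $C$ independent of $\varepsilon$. Choose $\varepsilon$ so that $C\varepsilon\le c_0/2$.\qed

\subsection{Infinite time horizon}
Because Theorem~\ref{thm:main} is uniform in the configuration, it can be restarted at any time. For ferromagnetic interactions this gives an exact criterion for convergence uniformly in time, which includes critical points. For constant $J$, quantitative results at the critical temperature are in \cite{Mon}, and order arguments for the limit equation are used in \cite{QYZ}. We claim no rate here.

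Let $\pi_h\propto\ee^{2h\theta-2\psi(\theta)}\dd\theta$, let $M(h)$ be its mean, and put $J_0=\int J$.

\begin{theorem}\label{thm:unif}
Assume \I1 and $J\ge0$. Then $\sup_{t\ge0}\E\,\dl(\mu^N_t,\mu_t)\to0$ for every weakly convergent sequence of initial configurations if and only if the equation $h=J_0M(h)$ has exactly one solution.
\end{theorem}

\begin{proof}
For large $\theta$, semiconvexity gives $\theta^2/(4\psi'(\theta)+4\kappa\theta)\le\int_{\theta/2}^\theta u\,\dd u/\psi'(u)\to0$, and similarly at $-\infty$. So $\psi$ is superquadratic, the logarithmic Laplace transform of $\pi_0$ is $o(h^2)$, and by convexity $M(h)=o(|h|)$. Thus $h-J_0M(h)\to\pm\infty$ as $h\to\pm\infty$.

A spin in a constant field $h$ satisfies Doeblin's condition, by the proof of \eqref{eq:doeblin}. By \eqref{eq:key} its second moment is bounded for $t\ge1$, uniformly in the starting point. So its law and its mean converge to $\pi_h$ and $M(h)$, uniformly in the starting point.

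Suppose the solution $h_*$ is unique. Let $\mathcal P$ be the set of $\mu_0$ with spatial marginal $\Leb$, and put
\[
h_+=\limsup_{t\to\infty}\ \sup_{\mu_0\in\mathcal P}\ \sup_xh^x(t).
\]
This is finite, by \eqref{eq:hbound} applied on $[t-1,t]$. For $\eta>0$, all these fields are eventually below $h_++\eta$. Comparison with that constant field (Lemma~\ref{lem:S}) and $J\ge0$ give $h_+\le J_0M(h_++\eta)$. Letting $\eta\downarrow0$ we find $h_+\le h_*$. The symmetric argument bounds the fields from below. Comparison with the fields $h_*\pm\eta$ now shows that
\[
\omega(t):=\sup_{\mu_0\in\mathcal P}\dl(\mu_t,\Leb\otimes\pi_{h_*})\to0\qquad(t\to\infty).
\]
For $t\ge T$, condition on the configuration at time $t-T$. Its empirical measure is within $C/N$ of $\mathcal P$. Theorem~\ref{thm:main} on $[t-T,t]$ gives $\E\,\dl(\mu^N_t,\mu_t)\le C_Tr_N+2\omega(T)$. The same theorem covers $t\le T$. Let $N\to\infty$ and then $T\to\infty$.

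Conversely, two solutions $h_1\ne h_2$ give distinct stationary solutions $\Leb\otimes\pi_{h_j}$ of \eqref{eq:mv}, and each is the limit of a sequence of configurations. For fixed $N$, \eqref{eq:sde} is an elliptic diffusion whose laws at time one form a tight family, by \eqref{eq:key} and \eqref{eq:apriori}. Its law therefore converges as $t\to\infty$ to a limit independent of the starting point. So uniform convergence fails for at least one of the two sequences.
\end{proof}

\section{Potentials of slow growth}\label{sec:slow}

In this section we drop \I1 and consider a sequence of configurations with $\mu^N_0\to\mu_0$ weakly. Constants may depend on the sequence. Hoeffding's inequality, \eqref{eq:conc} and the Borel--Cantelli lemma show that
\begin{equation}\label{eq:lln}
\Pi^N\to\mu_0\otimes\W\quad\text{in $\mathcal X$, almost surely.}
\end{equation}

\subsection{A criterion for the hydrodynamic limit}

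\begin{theorem}\label{thm:crit}
Assume $\mu_0(\Gamma)<\infty$.
\begin{enumerate}[\rm(i)]
\item The hydrodynamic limit holds if $\|K[\mu^N_0]-K[\mu_0]\|\to0$. In particular it holds if $\Gamma$ is uniformly integrable under the $\mu^N_0$.
\item If $\sup_N\mu^N_0(\Gamma)<\infty$, the condition $\|K[\mu^N_0]-K[\mu_0]\|\to0$ is also necessary.
\item If $J_0=\int J\ne0$ and the initial spins are uniformly bounded below, the hydrodynamic limit holds if and only if $\Gamma$ is uniformly integrable under the $\mu^N_0$.
\end{enumerate}
\end{theorem}

We do not classify the remaining sequences, in which unbounded contributions of both signs can cancel.

\begin{proof}
Part (i) follows from \eqref{eq:lln} and Lemma~\ref{lem:cont}.

Now suppose the hydrodynamic limit holds. Proposition~\ref{prop:dec} and Jensen's inequality give $\sup_t\dl(\nu^N_t,\mu_t)\to0$. We claim that for any $A$ and any times $t_N\le T$,
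\begin{equation}\label{eq:claim}
\int_0^{t_N}\nu^N_s(|\theta|)\,\dd s\le A\ \text{ for all }N\quad\Longrightarrow\quad\|\hat H-H\|_{t_N}\to0 .
\end{equation}
Take $\chi\in C^\infty(\T^d)$ and $F\in C_c^\infty(\R)$ with $|F'|\le1$ and $F'=1$ on $[-m,m]$. Apply It\^o's formula to $\chi(x)F(\theta)$ for both $\nu^N$ and $\mu$, and subtract. The functions $\chi F$ and $\chi(\frac12F''-\psi'F')$ are bounded and Lipschitz, so
\[
\sup_{t\le T}\Bigl|\int_0^t\bigl[\nu^N_s\bigl(\chi F'\hat h(s)\bigr)-\mu_s\bigl(\chi F'h(s)\bigr)\bigr]\dd s\Bigr|\to0 .
\]
The bounded Lipschitz norm of $x\mapsto\hat h^x(s)$ is at most $C\nu^N_s(|\theta|)$. For $t\le t_N$ we may therefore replace $\nu^N_s$ by $\mu_s$. Replacing $F'$ by $1$ then costs at most $C_{A,\chi}\sup_s\mu_s(|\theta|>m)$, which vanishes as $m\to\infty$. The spatial marginal of $\mu_s$ is $\Leb$, so
\[
\sup_{t\le t_N}\Bigl|\int\chi(x)\bigl(\hat H^x(t)-H^x(t)\bigr)\dd x\Bigr|\to0 .
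\]
The functions $\hat H^x(t)-H^x(t)$, $t\le t_N$, are uniformly bounded and uniformly Lipschitz in $x$. This proves \eqref{eq:claim}.

In case (ii), \eqref{eq:key} and \eqref{eq:apriori} allow us to take $t_N=T$. Lemma~\ref{lem:cont} for the inputs $\mu^N_0\otimes\W$ then gives the convergence of $K[\mu_0^N]$.

In case (iii), let $t_N$ be the largest time in $[0,T]$ allowed in \eqref{eq:claim}. We have $J_0\int_0^t\nu^N_s(\theta)\,\dd s=\int\hat H^x(t)\,\dd x$. By \eqref{eq:key} and the lower bound on the $a_i$, the negative part satisfies $\nu^N_s(\theta_-)\le C(1+\|\hat H\|_s)$. Hence $\int_0^{t_N}\nu^N_s(|\theta|)\,\dd s\le C(1+\|H\|)+o(1)$, with $C$ independent of $A$. For large $A$ this forces $t_N=T$ eventually, so again $K[\mu^N_0]\to K[\mu_0]$. Integrate this over $x$ at $t=T$. The function $\Gamma(a)-\int_0^T\phi_s(a)\,\dd s$ is bounded and continuous on each half-line $[a_*,\infty)$, so we obtain $\mu^N_0(\Gamma)\to\mu_0(\Gamma)$. This is uniform integrability.
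\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Sufficiency is part of Theorem~\ref{thm:main}. If \I1 fails, then $\Gamma$ is unbounded by Lemma~\ref{lem:flow}, say on $[0,\infty)$. For large $N$ choose $a^N>0$ with $\Gamma(a^N)=n$. Put this spin at the site $x=0$ and set all others to zero. Then $\mu^N_0\to\mu_0=\Leb\otimes\delta_0$, and $\mu^N_0(\Gamma)$ is bounded. Since $\phi_s(a^N)\ge\phi_s(0)$, we have $\int_0^T\phi_s(a^N)\,\dd s=n+O(1)$. Therefore
\[
K[\mu^N_0]^x(T)-K[\mu_0]^x(T)\to J(-x)\not\equiv0,
\]
and the limit fails by Theorem~\ref{thm:crit}(ii).
\end{proof}

\subsection{The initial layer}
For superquadratic potentials we can identify the limit when the criterion fails. The spins that escape to infinity give all the others an instantaneous kick. Suppose $\psi'(\theta)/\theta\to\infty$ as $|\theta|\to\infty$. Fix $R$ with $\theta\psi'(\theta)>0$ for $|\theta|\ge R$, and put
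\[
G(a)=\int_0^a\frac{u}{\psi'(u)}\,\mathbf 1_{\{|u|>R\}}\,\dd u .
\]
If $\mu^N_0(|G|)$ is bounded, then along a subsequence the limit
\begin{equation}\label{eq:zeta}
\zeta(x)=\lim_{N\to\infty}\int J(y-x)G(a)\,(\mu^N_0-\mu_0)(\dd y,\dd a)
\end{equation}
exists uniformly in $x$, by the Arzel\`a--Ascoli theorem.

\begin{theorem}\label{thm:kick}
In this setting, assume that $\mu^N_0(|G|)$ is bounded and that \eqref{eq:zeta} holds. Let $\tilde\mu$ solve \eqref{eq:mv} from the image $\tilde\mu_0$ of $\mu_0$ under $(x,a)\mapsto(x,a+\zeta(x))$. Then $\sup_{\tau\le t\le T}\dl(\mu^N_t,\tilde\mu_t)\to0$ in probability, for every $\tau>0$.
\end{theorem}

\begin{proof}
The function $G$ is Lipschitz, $G(\theta)=o(|\theta|)$, and $\partial_tG(\phi_t)=-\phi_t\mathbf 1_{\{|\phi_t|>R\}}$. It follows that $\Gamma\le|G|+RT$, and that $|G\circ\phi_s|\le\ee^{-As}|G|+C_A$ for every $A>0$. For fixed $s>0$ the function $G\circ\phi_s$ is thus uniformly integrable, and $\mu^N_0(|G\circ\phi_s|)\to\mu_0(|G\circ\phi_s|)$. Choose $s_N\to0$ so slowly that $\mu^N_0(|G\circ\phi_{s_N}|)\to\mu_0(|G|)$. The laws of $(y,\phi_{s_N}(a))$ under $\mu_0^N$ converge to $\mu_0$, and $G$ is uniformly integrable under them. Hence, uniformly in $x$,
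\[
K[\mu^N_0]^x(s_N)=\int J(y-x)\bigl(G(a)-G(\phi_{s_N}(a))\bigr)\dd\mu^N_0+O(s_N)\to\zeta(x).
\]
Work on the event \eqref{eq:lln}. There $\|H^N\|$ is bounded by \eqref{eq:apriori}, and $\|H^N-K[\mu^N_0]\|_{s_N}=O(s_N)$ by \eqref{eq:key}. For indices with $|a_i|$ and $\|B_i\|$ below any fixed bound, the path $\theta_i$ is bounded, so
\[
\theta_i(s_N)=a_i+B_i(s_N)+\zeta(x_i)+o(1)
\]
uniformly. Thus $\mu^N_{s_N}\to\tilde\mu_0$. Since $|\theta_i(s_N)-\phi_{s_N}(a_i)|\le L(\|B_i\|+\|H^N\|)$, the functions $G$ and $\Gamma$ are uniformly integrable under the $\mu^N_{s_N}$. Now use the Markov property at time $s_N$, Theorem~\ref{thm:crit}(i), and the uniform continuity of $t\mapsto\tilde\mu_t$.
\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

Assume \I1. Let $H$ be the integrated field of the solution started from $\mu_0$, and consider the independent diffusions $\bar\theta_i=S[a_i+B_i+H^{x_i}]$. For a set $\Lambda$ of sites, let $P_\Lambda$ and $Q_\Lambda$ be the laws on path space of $(\theta_i)_{i\in\Lambda}$ and $(\bar\theta_i)_{i\in\Lambda}$. We write $\Ent$ for relative entropy.

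We use two standard consequences of Girsanov's theorem \cite{Foe}. If $u$ is adapted, the law of $B+\int_0^\cdot u$ has entropy at most $\frac12\E\int_0^T|u|^2$ relative to Wiener measure. Conversely, every law of finite entropy has such a representation, with equality.

\begin{theorem}\label{thm:chaos}
Assume \I1.
\begin{enumerate}[\rm(i)]
\item For all initial data, $\max_i\E\|\theta_i-\bar\theta_i\|^2\le C(\Delta_N^2+n^{-1})$.
\item If \I2 holds, then $\Ent(P_\Lambda|Q_\Lambda)\le C|\Lambda|(\Delta_N^2+n^{-1})$ for all initial data and all $\Lambda$.
\item If \I2 fails and $J\not\equiv0$, there are configurations with $\Delta_N\to0$ and sites $i=i_N$ with $a_i=0$ such that $\sup_E|P_{\{i\}}(E)-Q_{\{i\}}(E)|\to1$.
\end{enumerate}
\end{theorem}

So the entropic propagation of chaos of \cite[Theorem 4.1]{BIM} holds from arbitrary configurations when $k\ge3$, but not for quartic potentials. We do not claim that the rate in (ii) is optimal; compare \cite{LYZ}.

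\begin{proof}
Proposition~\ref{prop:dec} and \eqref{eq:stab} give
\[
\E|h^{N,x}(t)-h^x(t)|^2\le C\bigl(n^{-1}+\ell(t)^2\Delta_N^2\bigr).
\]
Since $\int_0^T\ell<\infty$, Minkowski's inequality and \eqref{eq:lip} give (i). Next, $\theta_i=S[a_i+W_i+H^{x_i}]$ with $W_i=B_i+\int_0^\cdot(h^{N,x_i}-h^{x_i})$. Entropy decreases under maps, so
\[
\Ent(P_\Lambda|Q_\Lambda)\le\frac12\sum_{i\in\Lambda}\E\int_0^T|h^{N,x_i}-h^{x_i}|^2\,\dd t .
\]
Under \I2 we have $\int_0^T\ell^2<\infty$, which gives (ii).

For (iii), Lemma~\ref{lem:flow} provides $a^N$ with $\int_0^T\phi_t(a^N)^2\,\dd t\ge n^3$. Put this spin at $x=0$, set all others to zero, and take $\mu_0=\Leb\otimes\delta_0$. Choose $x_i\ne0$ with $|J(-x_i)|\ge c$, and let $f(t)=n^{-1}J(-x_i)\phi_t(a^N)$. Its norm $\|f\|_2$ in $L^2[0,T]$ tends to infinity. By \eqref{eq:key} and \eqref{eq:apriori}, $h$ is bounded and $\E\|h^{N,x_i}-f\|\le C$. The path functional
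\[
Y=\int_0^Tf(t)\bigl(\dd\theta(t)+\psi'(\theta(t))\,\dd t\bigr)
\]
is well defined because $f$ is $C^1$. In probability, it equals $\|f\|_2^2+O(\|f\|_2)$ under $P_{\{i\}}$ and $O(\|f\|_2)$ under $Q_{\{i\}}$. Take $E=\{Y>\frac12\|f\|_2^2\}$.
\end{proof}

\section{Large deviations}\label{sec:ld}

Assume \I1. We consider two kinds of initial data.
\begin{enumerate}[(a)]
\item The $a_i$ are deterministic and $\mu^N_0\to\mu_0$ weakly. Put $I_0(\mu_0)=0$, and $I_0=\infty$ elsewhere.
\item The $a_i$ are independent, and independent of the noise, with laws $\rho(x_i,\cdot)$, where $x\mapsto\rho(x,\cdot)$ is weakly continuous. Put $\mu_0=\dd x\,\rho(x,\dd a)$. Let $I_0=\Ent(\cdot|\mu_0)$ on measures with spatial marginal $\Leb$, and $I_0=\infty$ elsewhere.
\end{enumerate}

\subsection{The rate function and the result}
Let $\varrho\in C([0,T],\M(\X))$. If $\int_0^T\varrho_t(|\theta|)\,\dd t=\infty$, put $A_T(\varrho)=\infty$. Otherwise let $h_\varrho$ be the field \eqref{eq:mv} of $\varrho$, and define, for $f\in C_c^\infty([0,T]\times\X)$,
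\begin{align*}
\mathcal L(\varrho|f)&=\varrho_T(f_T)-\varrho_0(f_0)-\int_0^T\varrho_t\bigl(\partial_tf+\tfrac12\partial_\theta^2f+(h_\varrho-\psi')\partial_\theta f\bigr)\dd t,\\
A_T(\varrho)&=\sup_f\Bigl\{\mathcal L(\varrho|f)-\frac12\int_0^T\varrho_t\bigl((\partial_\theta f)^2\bigr)\dd t\Bigr\}.
\end{align*}
This is the Dawson--G\"artner action \cite{DG}.

\begin{theorem}\label{thm:ld}
In both cases, $\mu^N$ satisfies a large deviation principle on $C([0,T],\M(\X))$ with speed $n$ and good rate function $I_0(\varrho_0)+A_T(\varrho)$.
\end{theorem}

In case (b), with polynomial $\psi$ and an exponential moment of $\psi$ at time zero, this is due to M\"uller \cite{Mue}, who also allows singular kernels and a random environment. What is new is the absence of any moment condition.

\subsection{Proof of Theorem~\ref{thm:ld}}
We use two published results. The first is the Sanov theorem of \cite[Theorem 3.5]{DG}. Let $z_i$ be deterministic points of a Polish space whose empirical measures converge to $\sigma$. Let $Y_i$ be independent with laws $p(z_i,\cdot)$, where $p$ is a weakly continuous kernel. Then the empirical measures of $(z_i,Y_i)$ satisfy a large deviation principle, with good rate $\Ent(\cdot|\sigma\otimes p)$ on measures with first marginal $\sigma$, and $\infty$ elsewhere.

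The second is the superposition principle \cite[Theorem 2.5]{Tre}. Take a weakly continuous flow of probability measures solving a Fokker--Planck equation in Euclidean space, whose Borel coefficients are integrable against the flow in space and time. Then the flow consists of the marginals of a solution of the associated martingale problem. We apply this after embedding $\T^d$ in $\R^{2d}$.

\smallskip\noindent\textsc{Step 1.} By the first result and the chain rule for entropy, $\Pi^N$ satisfies a large deviation principle in the weak topology, with good rate $I_0(\Pi_0)+\Ent(\Pi|\Pi_0\otimes\W)$. In particular it is exponentially tight there. The probability that $\Pi^N(\|w\|^2)>A$ is at most $\ee^{-n(cA-C)}$, and a weakly compact set on which $\Pi(\|w\|^2)\le A$ is compact in $\mathcal X$. So the principle holds in $\mathcal X$, by the inverse contraction principle \cite[Theorem 4.2.4]{DZ}. The map $\Pi\mapsto\mu^\Pi$ is continuous on $\mathcal X$ by Lemma~\ref{lem:cont}. By the contraction principle it remains to prove that
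\begin{equation}\label{eq:ident}
\inf\{\Ent(\Pi|\varrho_0\otimes\W):\ \mu^\Pi=\varrho\}=A_T(\varrho).
\end{equation}
Identities of this kind go back to \cite{Foe,CL}.

\smallskip\noindent\textsc{Step 2.} Let $\mu^\Pi=\varrho$, with finite entropy. Then $\int_0^T\varrho_t(|\theta|)\,\dd t<\infty$ by \eqref{eq:key}, and $H_\Pi=\int_0^\cdot h_\varrho$. Under $\Pi$ we can write $w=B+\int_0^\cdot u$, with $\frac12\E\int_0^Tu^2=\Ent(\Pi|\varrho_0\otimes\W)$. It\^o's formula gives $\mathcal L(\varrho|f)=\E\int_0^Tu\,\partial_\theta f\,\dd t$. Hence $A_T(\varrho)\le\Ent(\Pi|\varrho_0\otimes\W)$.

\smallskip\noindent\textsc{Step 3.} Let $A_T(\varrho)<\infty$. The Riesz representation theorem gives a Borel function $b$ with
\[
\mathcal L(\varrho|f)=\int_0^T\varrho_t(b\,\partial_\theta f)\,\dd t,\qquad\frac12\int_0^T\varrho_t(b^2)\,\dd t\le A_T(\varrho).
\]
So $\varrho$ solves the Fokker--Planck equation with drift $h_\varrho-\psi'+b$. This drift need not be integrable near $t=0$. We therefore start at a time $s>0$ with $\varrho_s(|\theta|)<\infty$; almost every $s$ will do.

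Let $g$ be as in \eqref{eq:g}, and let $\chi\in C_c^\infty(\R;[0,1])$ be even and equal to $1$ near $0$. Test the equation on $[s,T]$ with $\int_0^\theta g'(u)\chi(u/m)\,\dd u$, which is a constant plus a compactly supported function. We obtain, uniformly in $m\ge1$,
\[
\int_s^T\varrho_t\bigl(\chi(\theta/m)|\psi'|\bigr)\dd t\le\varrho_s(|\theta|)+C+\int_s^T\varrho_t(|h_\varrho|+|b|)\,\dd t .
\]
By Fatou's lemma the drift is integrable on $[s,T]$. The superposition principle gives a process $(X,\theta(t))$, $s\le t\le T$, with marginals $\varrho_t$ and
\[
\dd\theta=(h^X_\varrho-\psi'+b)\,\dd t+\dd B .
\]
Put $w(t)=B(s+t)-B(s)+\int_s^{s+t}b$ for $t\le T-s$, and continue $w$ up to time $T$ with independent Brownian increments. The law $\Pi^s$ of $(X,\theta(s),w)$ satisfies $\Ent(\Pi^s|\varrho_s\otimes\W)\le A_T(\varrho)$. Uniqueness of the fixed point on $[0,T-s]$ gives $\mu^{\Pi^s}_t=\varrho_{s+t}$ for $t\le T-s$.

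Let $s\downarrow0$. By the entropy inequality, the measures $\Pi^s$ are tight and $\Pi^s(\|w\|^2)$ is bounded. So they have a limit point $\Pi$ in $\mathcal X$. Lemma~\ref{lem:cont} gives $\mu^\Pi=\varrho$, and joint lower semicontinuity of the entropy gives $\Ent(\Pi|\varrho_0\otimes\W)\le A_T(\varrho)$. This proves \eqref{eq:ident}.\qed

\end{document}
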